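\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^{n+1}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\nn}{\mathfrak n}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\supp}{supp}

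\begin{document}

\title[Phase Shifts on Asymptotically Hyperbolic Manifolds]{The High Energy Distribution of Scattering Phase Shifts on Asymptotically Hyperbolic Manifolds with Arbitrary Trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the high energy phase shifts of a short range potential on an asymptotically hyperbolic manifold are distributed like its $X$-ray transform over the non-trapped geodesics. This holds on every such manifold if one omits a set of energies of density zero, and nothing has to be omitted if the closed geodesics have measure zero. We show by an example that the exceptional set cannot be removed in general, even for smooth compactly supported potentials. The result extends a theorem of S\'a Barreto for hyperbolic space, where it also replaces exponential decay by integrable decay and gives the optimal order of vanishing of the test functions.
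\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A wave of frequency $\lambda$ which travels along a geodesic through a potential $V$ acquires an additional phase, approximately $-\frac1{2\lambda}$ times the integral of $V$ along its path. One therefore expects the phase shifts, which are the arguments of the eigenvalues of the relative scattering matrix, to be distributed at high energy like the geodesic $X$-ray transform of $V$. Bulger and Pushnitski \cite{BulPus} proved this in Euclidean space, building on the fixed energy results of Birman and Yafaev \cite{BirYaf}. S\'a Barreto \cite{SaB} proved it in $\Hn$ for bounded potentials which are $O(e^{-mr})$, $m>1$, where $r$ is the distance to a point. He suggested that a parametrix construction might extend the result to non-trapping asymptotically hyperbolic manifolds.

Our main result, Theorem \ref{main}, applies to all asymptotically hyperbolic manifolds. The potential may have local singularities and may decay as slowly as $r^{-1-\eps}$. The trapped set may have positive measure, and it does not contribute to the limit. The only possible obstruction is a set of closed geodesics of positive measure. In its presence the formula holds outside a small set of energies, and Theorem \ref{counter} shows that it can fail on that set.

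Trapping has been allowed in several related problems. Ingremeau \cite{Ing}, extending work of Gell-Redman, Hassell and Zelditch \cite{GHZ}, proved equidistribution of phase shifts for compactly supported perturbations of the principal symbol of the Euclidean Laplacian. In that r\'egime the shifts have size one, while ours have size $\lambda^{-1}$. Dyatlov and Guillarmou \cite{DyaGui} found the microlocal limits of Eisenstein functions, on average in the energy, when the trapped set has measure zero. Lafontaine, Spence and Wunsch \cite{LSW} showed that in Euclidean scattering the resolvent is polynomially bounded at most frequencies, whatever the trapping. Nakamura and Pushnitski \cite{NakPus} studied how shape resonances move the eigenvalues of the scattering matrix, which is the mechanism behind our example.

As in \cite{BirYaf,BulPus,SaB}, we compare the scattering matrix with its Born approximation and compute moments. The comparison in \cite{BulPus,SaB} rests on an $O(\lambda^{-1})$ resolvent bound, which is false when there is trapping. We show that it remains true on a subspace of small codimension, and this suffices for counting eigenvalues. We use the spherical energy method, as in Cardoso and Vodev \cite{CarVod}, in the spaces of Agmon and H\"ormander \cite{AgmHor}. We combine it with reproducing operators of the kind used by Sogge \cite{Sog}, and with the argument of Duistermaat and Guillemin \cite{DuiGui} which excludes spectral clusters.

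As an application, we remove the assumptions of super-exponential decay, differentiability and strict monotonicity from the inverse theorem of \cite{SaB}.

\section{The Statement of the Main Results}

Let $M$ be the interior of a compact connected $C^\infty$ manifold with boundary, of dimension $n+1\geq2$. We assume that $g$ is \emph{asymptotically hyperbolic}: there is a boundary defining function $x\leq 1$ such that, in a collar neighborhood of $\partial M$,
\[
g=\frac{dx^2+H(x)}{x^2},
\]
where $H(x)$ is a family of metrics on $\partial M$ which is smooth up to $x=0$. We equip $\partial M$ with the volume of $H(0)$, denote the positive Laplacian of $g$ by $\Delta$, and set
\[
r=-\log x,\qquad M_k=\{r<k\},\qquad A_k=\{k\leq r<k+1\}.
\]
A real valued $V\in L^1_{\rm loc}(M)$ is called \emph{short range} if, for some $k_0$,
\begin{equation}\label{SR}
\sum_{k\geq k_0}\|V\|_{L^\infty(A_k)}<\infty\quad\text{and}\quad |V|^{1/2}(\Delta+1)^{-1/2}\text{ is compact on }L^2(M).
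\end{equation}
The second condition follows from the first if $V\in L^q_{\rm loc}$ with $q>\frac{n+1}2$.

The relative scattering matrix $\cT_V=\cT_V(\lambda)$ of the pair $\Delta+V$, $\Delta$, at the energy $\lambda^2+\frac{n^2}4$, is defined in Section \ref{SBP}. It is unitary on $L^2(\partial M)$, and $\cT_V-I$ is compact. We write its eigenvalues, with multiplicity, as $e^{i\delta_j(\lambda)}$ with $\delta_j\in[-\pi,\pi)$, and define
\[
\lan\mu_\lambda,f\ran=\Bigl(\frac{2\pi}\lambda\Bigr)^n\sum_jf\bigl(\lambda\delta_j(\lambda)\bigr).
\]

Let $\Omega\subset S^*M$ be the set of points whose geodesic goes to infinity in both directions, and let $\cG$ be the quotient of $\Omega$ by the geodesic flow. The Liouville measure $dL$ induces a measure $d\gamma$ on $\cG$ by $dL=dt\,d\gamma$. The $X$-ray transform of $V$ is $XV(\gamma)=\int_\R V(\gamma(t))\,dt$, $\gamma\in\cG$.

\begin{theorem}\label{main}
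Let $(M,g)$ be asymptotically hyperbolic and let $V$ be short range. There is a measurable set $\cE\subset(0,\infty)$, with $|\cE\cap[\Lambda,\Lambda+1]|\to0$ as $\Lambda\to\infty$, such that
\begin{equation}\label{limit}
\lim_{\lambda\to\infty,\ \lambda\notin\cE}\lan\mu_\lambda,f\ran=\int_{\cG}f\Bigl(-\frac12XV(\gamma)\Bigr)\,d\gamma
\end{equation}
for every bounded $f\in C^0(\R)$ which vanishes near $0$. Moreover:
\begin{enumerate}
\item If the closed geodesics form a set of Liouville measure zero, one can take $\cE=\emptyset$.
\item If $V=O(x^m)$ near $\partial M$ for some $m>0$, then \eqref{limit} holds for every bounded $f\in C^0(\R)$ such that $f(t)=O(|t|^p)$ as $t\to0$, for some real $p>\frac nm$.
\item If $g$ is non-trapping and $V$ is bounded, $f$ need not be bounded in these statements.
\end{enumerate}
\end{theorem}

Item (1) covers all non-trapping metrics. It also covers all negatively curved ones, such as convex cocompact hyperbolic manifolds, since these have countably many closed geodesics.

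For $M=\Hn$, the main theorem of \cite{SaB} assumes that $V\in x^mL^\infty$, $m>1$, and that $f(t)/t^p$ is continuous for an integer $p>\frac{2n-1}{m-1}$. Our $d\gamma$ is the measure $d\xi\,d\theta$ of that paper. The constant in front of the $X$-ray transform is given there as $2^{n-1}$, and should be $\frac12$, as in \cite{BulPus}. The factor $2^n$ is the ratio of the volumes of the round metric $d\theta^2$ and of the boundary metric $\frac14d\theta^2$.

Our conditions at infinity are sharp. If $V\geq 0$ is a nonincreasing function of $r$ which violates the first condition in \eqref{SR}, then $XV\equiv\infty$. If $V=x^m$ and $f=\min(|t|^{n/m},1)$, the integral in \eqref{limit} diverges, see Section \ref{GRT}. The exceptional set is also necessary:

\begin{theorem}\label{counter}
There exist an asymptotically hyperbolic surface with curvature $-1$ outside a compact set, a real valued $V\in C_0^\infty(M)$, and $f\in C_0^\infty(\R\setminus0)$, such that
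\[
\int_\cG f\Bigl(-\frac12XV\Bigr)d\gamma=0\qquad\text{and}\qquad\limsup_{\lambda\to\infty}\,\lan\mu_\lambda,f\ran\geq1.
\]
\end{theorem}

\subsection{An Inverse Theorem}

\begin{cor}\label{inverse}
A short range potential on $\Hn$ which is a monotone function of the distance to the origin is determined almost everywhere, among such potentials, by the limits of $\lan\mu_\lambda,f\ran$, $f\in C_0^\infty(\R\setminus0)$.
\end{cor}

\section{An Outline of the Proof of Theorem \ref{main}}\label{OUT}

We set $h=(\lambda^2+\frac{n^2}4)^{-1/2}$, so $\lambda h\to1$. For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert--Schmidt norms.

The limit \eqref{limit} is insensitive to errors of small norm and to errors of rank $o(h^{-n})$, and we measure both at once. If $A$ is a bounded operator between Banach spaces, let $\nn(t,A)$ be the least codimension of a closed subspace on which $\|Au\|\leq t\|u\|$. Then
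\begin{equation}\label{fan}
\nn(s+t,A+B)\leq\nn(s,A)+\nn(t,B),\qquad \nn(st,AB)\leq\nn(s,A)+\nn(t,B).
\end{equation}
For compact operators between Hilbert spaces, $\nn(t,A)=\nn(t,A^*)\leq t^{-2}\|A\|_2^2$ is the number of singular values greater than $t$.

Given a sequence $\lambda\to\infty$ and a family $A=A(\lambda)$, let $N(t,A)=\limsup h^n\nn(t,A)$. We call $A$ \emph{negligible} if $N(t,A)=0$ for all $t>0$, and \emph{tight} if $N(t,A)\to0$ as $t\to\infty$. By \eqref{fan}, a product of tight families is tight, and it is negligible if one of the factors is.

Let $b$ be a real function on $\cG$ with $\meas\{|b|>t\}<\infty$ for $t>0$. We say that a family of compact self-adjoint operators $A$ \emph{is distributed like} $b$ if, for all but countably many $t>0$,
\[
(2\pi h)^n\,\#\{\text{eigenvalues of $\pm A$ greater than }t\}\longrightarrow\meas\{\pm b>t\}.
\]
The number of eigenvalues of $A$ greater than $t+s$ is at most the number of eigenvalues of $A'$ greater than $t$, plus $\nn(s,A-A')$. Using this in both directions gives

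\begin{lemma}\label{stable}
Suppose that $A_j$ is distributed like $b_j$. If $N(t,A-A_j)\to0$ and $\meas\{|b-b_j|>t\}\to0$ as $j\to\infty$, for every $t>0$, then $A$ is distributed like $b$.
\end{lemma}

In Section \ref{MAP} we single out the \emph{regular} sequences $\lambda\to\infty$, at which the spectral measure of $\Delta$ does not concentrate. Along them $h^{-1}$ times the resolvent is tight, and so the error in the Born approximation is negligible. In Section \ref{BORN} we show that the Born term is distributed like $XV$ when $V\in C_0^\infty(M)$. Section \ref{PROOF} treats general $V$ and $f$.

\section{The Geodesic $X$-Ray Transform}\label{GRT}

Near $\partial M$ we have $g=dr^2+g_r$, with $g_r=e^{2r}H(e^{-r})$. Hence $M$ has bounded geometry and $\operatorname{vol}A_k\asymp e^{nk}$ for large $k$. We fix $r_0$ so large that
\begin{equation}\label{convex}
-\partial_r|\xi|^2_{g_r}\geq\tfrac32|\xi|^2_{g_r},\qquad r\geq r_0,\quad\xi\in T^*\partial M.
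\end{equation}
Let $\varphi_t$ be the Hamilton flow of $\frac12|\xi|_g^2$. In $\{r\geq r_0\}$, unit speed geodesics satisfy $\ddot r\geq\frac34(1-\dot r^2)$. So they spend a uniformly bounded time in each $A_k$, $k\geq r_0$, and they escape once $\dot r\geq0$. It follows that $\Omega$ is open, and that its compact subsets leave every compact set uniformly as $|t|\to\infty$. The trapped set $K\subset S^*M$, which is the union of the bounded orbits, is compact and lies over $M_{r_0}$.

The set $\Gamma_k$ of points whose forward orbit stays over $\overline{M_k}$, $k\geq r_0$, has finite measure, and $\varphi_t(\Gamma_k)$ decreases to $K$ as $t\to\infty$. Since $\varphi_t$ preserves $dL$, the set $\Gamma_k\setminus K$ has measure zero. The same is true backwards in time, and we recover the well known fact that
\begin{equation}\label{null}
S^*M\setminus(\Omega\cup K)\text{ has measure zero.}
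\end{equation}

We also have
\begin{equation}\label{Xbound}
\|XV\|_{L^1(\cG)}\leq|\mathbb S^n|\,\|V\|_{L^1(M)},\qquad \|X(\one_{r\geq k}V)\|_{L^\infty(\cG)}\leq C\sum_{j\geq k}\|V\|_{L^\infty(A_j)},\quad k\geq r_0.
\end{equation}
Thus, for short range $V$, $XV$ is defined almost everywhere and $\meas\{|XV|>t\}<\infty$ for $t>0$.

For large $k$, $X\one_{A_k}$ is uniformly bounded, and by \eqref{null} its integral is $|\mathbb S^n|\operatorname{vol}A_k$. So the geodesics meeting $A_k$ have measure at least $ce^{nk}$. On them $X(x^m)\geq ce^{-mk}$, and hence $\meas\{X(x^m)>t\}\geq ct^{-n/m}$ for small $t$. This shows that $p>\frac nm$ is optimal.

\section{Scattering by a Potential}\label{SBP}

We recall the following facts, see \cite{MazMel,Maz,JosSaB,GraZwo,Gui}. For $\lambda>0$, $h^{-2}$ is not an eigenvalue of $\Delta$, and the operators
\[
R_\eta=(\Delta-h^{-2}-i\eta)^{-1}:L^2_{\rm comp}\longrightarrow L^2_{\rm loc}
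\]
have symmetric kernels and converge to a limit $R_0$ as $\eta\downarrow0$. For $a\in C^\infty(\partial M)$ there is a unique solution of $(\Delta-h^{-2})u=0$ of the form
\[
u=\cP a=x^{\frac n2}\bigl(x^{-i\lambda}a+x^{i\lambda}a_-+O(x)\bigr).
\]
We call $\cP$ the Poisson operator. The scattering matrix $\mathcal A_0$ takes the incoming data $a_-$ to the outgoing data $a$. For compactly supported $\psi$, the leading term of $R_0\psi$ at $\partial M$ is $\frac i{2\lambda}x^{\frac n2-i\lambda}\cP^*\psi$, and
\begin{equation}\label{stone}
\cP\cP^*=4\lambda\im R_0 .
\end{equation}

If $V\in C_0^\infty(M)$, the solution of $(\Delta+V-h^{-2})u=0$ with incoming data $a_-$ satisfies $u=\cP a-R_0Vu$. Its outgoing data define $\cT_Va=\mathcal A_V\mathcal A_0^{-1}a$, and so
\begin{equation}\label{LS}
2i\lambda(\cT_V-I)a=\cP^*Vu,\qquad u=\cP a-R_0Vu.
\end{equation}
Write $V=JG^2$, with $G=|V|^{1/2}$ and $J=\pm1$, and let $F=G\cP$ and $\cK=GR_0G$. With $\psi=JGu$, \eqref{LS} becomes
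\begin{equation}\label{defT}
2i\lambda(\cT_V-I)a=F^*\psi,\qquad (J+\cK)\psi=Fa.
\end{equation}

This is the usual stationary formula \cite{Yaf}, and we use it to define $\cT_V$ for all short range $V$ and large $\lambda$. We show in Proposition \ref{FK} that $F$ and $\cK$ are compact. There is no need for $J+\cK$ to be invertible. Indeed, $FF^*=4\lambda\im\cK$, so $F^*$ vanishes on the kernels of $J+\cK$ and $J+\cK^*$. By the Fredholm alternative $\psi$ exists and $F^*\psi$ is unique. The same identity gives $\im\lan F^*\psi,a\ran=-\frac1{4\lambda}\|F^*\psi\|^2$. So $\cT_V$ is an isometry, and since $\cT_V-I$ is compact, it is unitary.

Let $\cQ$ be the Moore--Penrose inverse of $J+\cK$. Since $(J+\cK)\cQ F=F$,
\begin{equation}\label{born}
2i\lambda(\cT_V-I)=F^*\cQ F=\cU_V-F^*J\cK\cQ F,\qquad\text{where }\ \cU_V=F^*JF=\cP^*V\cP.
\end{equation}
The operator $J+\cK$ is bounded below by $\frac12$ on a subspace of codimension $\nn(\frac12,\cK)$, and so
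\begin{equation}\label{Qbound}
\nn(2,\cQ)\leq\nn(\tfrac12,\cK).
\end{equation}

\section{Mapping Properties of the Resolvent and the Poisson Operator}\label{MAP}

We work in the spaces $\cB\subset L^2\subset\cB^*$ with norms
\[
\|f\|_{\cB}=\sum_{k\geq0}\|f\|_{L^2(A_k)},\qquad\|u\|_{\cB^*}=\sup_{k\geq0}\|u\|_{L^2(A_k)}.
\]

\subsection{Estimates near Infinity}

\begin{lemma}\label{ext}
There is an integer $k_1>r_0$ with the following properties. Let $h$ be small, $0<\eta\leq h^{-1}$, $f\in\cB$, $u=R_\eta f$ and $\cN=\|u\|_{\cB^*}+h\|f\|_\cB$. Then
\begin{equation}\label{mor}
\|\one_{r\geq k_1}u\|_{\cB^*}^2\leq Ch\bigl(\|f\|_\cB+\cN\bigr)\cN.
\end{equation}
If $\eta_1,f_1,u_1,\cN_1$ is another such set of data, and $f,f_1$ are supported in $M_k$, $k\geq k_1$, then
\begin{equation}\label{pair}
\Bigl|\int_Muu_1\Bigr|\leq C_k\,\cN\cN_1.
\end{equation}
\end{lemma}

\begin{proof}
By density we may assume that $f,f_1\in C_0^\infty$. In $\{r\geq r_0\}$ write the volume as $\omega^2dr\,dy$, where $dy$ is the volume of $H(0)$, and let $v=\omega u$. Then
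\begin{equation}\label{ode}
-v''+\mathcal L(r)v-\zeta^2v=\tilde f:=\omega f-qv,\qquad\zeta=(\lambda^2+i\eta)^{1/2},\quad 0<\im\zeta\leq C.
\end{equation}
Here $q=O(e^{-r})$ is real and $\mathcal L(r)$ is the operator with quadratic form $\ell=\int_{\partial M}|d_yv|^2_{g_r}dy$. In this proof $\|\cdot\|$ and $\lan\cdot,\cdot\ran$ refer to $L^2(\partial M)$. Caccioppoli's inequality gives
\begin{equation}\label{cacc}
\sup_{j\geq r_0}\int_j^{j+1}\bigl(\|v'\|^2+\ell+h^{-2}\|v\|^2\bigr)dr\leq Ch^{-2}\cN^2.
\end{equation}
Let $w=v'-i\zeta v$ and $\mathcal H=\|w\|^2-\ell$. Since $w'=\mathcal Lv-\tilde f-i\zeta w$, \eqref{convex} gives
\[
\mathcal H'\geq2\im\zeta\,(\|w\|^2+\ell)+\tfrac32\ell-2\re\lan\tilde f,w\ran.
\]
As $u\in H^1(M)$, $\mathcal H$ is integrable. Let $a\geq0$ be a Lipschitz function which vanishes for $r\leq r_0$ and is constant for large $r$. Integrating $(a\mathcal H)'$ we obtain
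\begin{equation}\label{mult}
\int a'\mathcal H\,dr+\frac32\int a\ell\,dr\leq2\int a\|\tilde f\|\,\|w\|\,dr.
\end{equation}

Let $\mathcal D=h^{-1}(\|f\|_\cB+\cN)\cN$. If $b$ ranges over the translates of a fixed real test function which are supported in $r>r_0$, pairing \eqref{ode} with $bv$ and using \eqref{cacc} gives
\begin{equation}\label{equi}
\int b\,\bigl(\|v'\|^2+\ell-\lambda^2\|v\|^2\bigr)dr=O(\mathcal D).
\end{equation}
Green's formula on $M_r$ and the identity $\eta\int_M|u|^2=-\im\int_M f\bar u$ give $|\im\lan v',v\ran|\leq2\|f\|_\cB\|u\|_{\cB^*}$. Now let $a$ range over the translates of a smooth function which increases from $0$ to $1$ on a unit interval. We have
\[
\mathcal H=\|v'\|^2+|\zeta|^2\|v\|^2-\ell-2\re\zeta\,\im\lan v',v\ran+2\im\zeta\,\re\lan v',v\ran
\]
and $|\zeta|\geq\lambda$. So \eqref{equi} with $b=a'$ shows that $\int a'\mathcal H\geq2\int a'\|v'\|^2-C\mathcal D$. The right side of \eqref{mult} is $O(\mathcal D)$, and therefore $\int_j^{j+1}(\|v'\|^2+\ell)\leq C\mathcal D$ for all large $j$. Using \eqref{equi} again, we get $\lambda^2\int_j^{j+1}\|v\|^2\leq C\mathcal D$, which is \eqref{mor}.

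Next let $a_0$ increase smoothly from $0$ to $1$ on $[k,k+1]$, and take $a=a_0\min(e^{r/2},j)$ in \eqref{mult}. On its support $\tilde f=-qv$, and $a'\leq a/2$ for $r\geq k+1$. So $\int a'\|w\|^2\leq C_kh^{-2}\cN^2$, and letting $j\to\infty$,
\[
\int_k^\infty e^{r/2}\|w\|^2dr\leq C_kh^{-2}\cN^2.
\]
We integrate the identity $i(\zeta+\zeta_1)vv_1=(vv_1)'-wv_1-vw_1$ against $a_0\,dr\,dy$. Since $|\zeta+\zeta_1|\geq2\lambda$, the Cauchy--Schwarz inequality gives $|\int a_0uu_1|\leq C_k\cN\cN_1$. The same bound is clear for $\int(1-a_0)uu_1$.
\end{proof}

\subsection{Spectral Windows and Regular Sequences}

On a manifold of bounded geometry one has $\|\one_{[j,j+1]}(\sqrt\Delta)\|^2_{L^2\to L^\infty}\leq C(1+j)^n$, see \cite[Proposition 8.1]{GHS} and \cite{Sog}. Hence, for $W\in L^2(M)$,
\begin{equation}\label{band}
\|W\,b(\sqrt\Delta)\|_2^2\leq C\|W\|_{L^2}^2\sum_{j\geq0}(1+j)^n\sup_{[j,j+1]}|b|^2.
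\end{equation}

Let $\Psi$ denote the semiclassical pseudodifferential operators of order zero with compactly supported kernels, and $\Psi^c$ those which also have compact microsupport. Let $D=\frac h2(\Delta-h^{-2})$. We use two standard facts, see \cite{DuiGui,DimSjo,Zwo}, and \cite{DyaGui} for the non-compact setting.

\emph{Egorov's theorem.} If $A\in\Psi^c$ has principal symbol $a$, then $A(s)=e^{isD}Ae^{-isD}$ belongs to $\Psi^c$ modulo $O(h^\infty)$, locally uniformly in $s$. Its principal symbol is $a\circ\varphi_s$, and its microsupport is the image of that of $A$ under $\varphi_{-s}$.

\emph{The local trace formula.} Let $B(s)\in\Psi^c$ be smooth in $s$, with principal symbol $b_s$, and vanish for $|s|\geq s_0$. If the $B(s)$ are microsupported in a compact set on which $\varphi_s$ has no fixed point for $0<|s|\leq s_0$, then
\begin{equation}\label{trace}
(2\pi h)^n\int\Tr\bigl(B(s)e^{isD}\bigr)ds\longrightarrow\int_{S^*M}b_0\,dL.
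\end{equation}

Fix $t_0>0$ such that all closed geodesics are longer than $2t_0$. Fix an even Schwartz function $\rho$ with $0\leq\rho\leq\rho(0)=1$ and $\supp\hat\rho\subset(-t_0,t_0)$. For $T\geq0$ let $\rho_T(\tau)=\rho(\tau)\rho(T\tau)$ and
\[
\phi_T(\sigma)=\frac{\rho_T(\sigma-h^{-1})+\rho_T(\sigma+h^{-1})}{1+\rho_T(2h^{-1})},\qquad\Phi_T=\phi_T(\sqrt\Delta),\qquad\Phi=\Phi_0.
\]
The function $\phi_T$ is even and $\phi_T(h^{-1})=1$. By finite speed of propagation, the kernel of $\Phi_T$ is supported within distance $(1+T)t_0$ of the diagonal. So $\Phi_T$ is bounded on $\cB$ and $\cB^*$ uniformly in $h$, and
\begin{equation}\label{repr}
\Phi_T\cP=\cP.
\end{equation}

For $\sigma\geq0$ and every $j$ we have $|\phi_T(\sigma)-\rho_T(\frac h2(\sigma^2-h^{-2}))|\leq C_{T,j}h\lan\sigma-h^{-1}\ran^{-j}$. Hence we may replace $\Phi_T$ by $\rho_T(D)=\frac1{2\pi}\int\hat\rho_T(s)e^{isD}ds$, and insert a microlocal cutoff to a neighborhood of $S^*M$. The error is $O(h)$ in norm and, by \eqref{band}, it is $o(h^{-n/2})$ in Hilbert--Schmidt norm after multiplication by an element of $\Psi$. Thus \eqref{trace} gives
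\begin{equation}\label{weyl}
(2\pi h)^n\|A\Phi_T\|_2^2\longrightarrow\frac{\|\rho_T\|_{L^2}^2}{2\pi}\int_{S^*M}|a|^2dL,
\end{equation}
provided the microsupport of $A\in\Psi$ meets no closed orbit in $S^*M$ of length at most $2(1+T)t_0$. This is no restriction when $T=0$. Since $0\leq\phi_T\leq2\phi_0$, we find that for all $A\in\Psi$,
\begin{equation}\label{weyl0}
\limsup_{h\to0}h^n\|A\Phi_T\|_2^2\leq C\int_{S^*M}|a|^2dL,\qquad\text{with $C$ independent of $T$ and $A$}.
\end{equation}

Notice that $x^n\in L^2(M)$, and define $\kappa_T(\lambda)=h^n\|x^n\Phi_T\|_2^2$. By \eqref{band}, $\kappa_T\leq C$. We call a sequence $\lambda\to\infty$ \emph{regular} if $\inf_T\limsup\kappa_T(\lambda)=0$ along it.

\begin{lemma}\label{regular}
If the closed geodesics have measure zero, every sequence is regular. In general there are measurable sets $\cE_j$, with $|\cE_j\cap[\Lambda,\Lambda+1]|\leq C2^{-j}$ for all $\Lambda\geq1$, such that for each $j$ every sequence outside $\cE_j$ is regular.
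\end{lemma}

\begin{proof}
For the first claim it suffices, by \eqref{band}, to consider $\chi\in C_0^\infty(M)$ in place of $x^n$. The closed orbits of length at most $2(1+T)t_0$ form a compact null set. Choose $B\in\Psi^c$ which is microlocally the identity near this set, with $\int|b|^2dL\leq T^{-1}$. Applying \eqref{weyl0} to $\chi B$ and \eqref{weyl} to $\chi(I-B)$, we get $\limsup h^n\|\chi\Phi_T\|_2^2\leq C/T$.

In general, $\int_\Lambda^{\Lambda+1}\phi_T(\sigma)^2d\lambda\leq CT^{-1}\lan\sigma-\Lambda\ran^{-n-2}$, so \eqref{band} gives $\int_\Lambda^{\Lambda+1}\kappa_T\,d\lambda\leq C/T$. We take $\cE_j=\bigcup_{i\geq j}\{\lambda:\kappa_{4^i}(\lambda)>2^{-i}\}$.
\end{proof}

\subsection{The Resolvent on a Subspace of Small Codimension}

Let $\chi_1=\one_{M_{k_1}}$ and
\begin{equation}\label{dT}
d_T=\nn(\tfrac12,\chi_1\Phi_T\chi_1)\leq Ch^{-n}\kappa_T,\qquad\text{with $C$ independent of }T.
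\end{equation}

\begin{prop}\label{res}
For $T\geq0$, $h<h_T$ and $0\leq\eta\leq h^{-1}$, the operators $R_\eta:\cB\to\cB^*$ and $\cP^*:\cB\to L^2(\partial M)$ are bounded, and
\begin{equation}\label{res1}
\nn(C_Th,R_\eta)\leq d_T,\qquad\nn(C_T,\cP^*)\leq d_T.
\end{equation}
For $\chi\in C_0^\infty(M)$ we have, on $L^2(M)$,
\begin{equation}\label{res2}
\nn\bigl(C_{T,\chi}\,\eta h^2,\chi(R_\eta-R_0)\chi\bigr)\leq2d_T.
\end{equation}
If $g$ is non-trapping, then $d_T=0$ for some $T$ and all small $h$.
\end{prop}

\begin{proof}
Let $\eta>0$, and let $f,u,\cN$ be as in Lemma \ref{ext}. For $\sigma\geq0$,
\[
|1-\phi_T(\sigma)|\leq C_T|\sigma-h^{-1}|\leq C_Th|\sigma^2-h^{-2}-i\eta|,
\]
and so $\|u-\Phi_Tu\|_{L^2}\leq C_Th\|f\|_\cB$. Let $\Pi$ be the spectral projection of $\chi_1\Phi_T\chi_1$ for the complement of $[-\frac12,\frac12]$. It has rank $d_T$, and
\[
\|\chi_1u\|_{L^2}\leq\tfrac12\|\chi_1u\|_{L^2}+C_T\bigl(\|\Pi u\|_{L^2}+\|(1-\chi_1)u\|_{\cB^*}+h\|f\|_\cB\bigr).
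\]
By \eqref{mor}, $\|(1-\chi_1)u\|_{\cB^*}\leq C(h\|f\|_\cB\cN)^{1/2}+Ch^{1/2}\cN$. For small $h$ we can absorb the terms containing $\cN$, and we obtain
\begin{equation}\label{key}
\cN\leq C_T\bigl(h\|f\|_\cB+\|\Pi R_\eta f\|_{L^2}\bigr).
\end{equation}

Fix $h$. Since $\Pi=\Pi\chi_1$, \eqref{key} shows that $R_\eta\chi_1:L^2\to\cB^*$ stays bounded as $\eta\downarrow0$. By symmetry so does $\chi_1R_\eta:\cB\to L^2$, and by \eqref{key} again so does $R_\eta:\cB\to\cB^*$. Hence $R_0$ extends to $\cB$, and \eqref{key} holds for $\eta=0$. By \eqref{stone}, $\|\cP^*f\|^2\leq4\lambda\|R_0f\|_{\cB^*}\|f\|_\cB$. We get \eqref{res1} by restricting to the kernel of $\Pi R_\eta$.

If $f,f_1$ are supported in $\supp\chi$ and $0<\eta_1<\eta$, the resolvent identity, \eqref{pair} and \eqref{key} give
\[
\Bigl|\int(R_\eta f-R_{\eta_1}f)f_1\Bigr|\leq C_{T,\chi}\,\eta\,\bigl(h\|f\|+\|\Pi R_\eta f\|\bigr)\bigl(h\|f_1\|+\|\Pi R_{\eta_1}f_1\|\bigr).
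\]
We let $\eta_1\downarrow0$ and impose $\Pi R_\eta f=\Pi R_0f_1=0$. This proves \eqref{res2}.

Finally, suppose $g$ is non-trapping. By Egorov's theorem there is $s_0$ such that $\chi_1e^{isD}\chi_1$, microlocalized near $S^*M$, is $O(h^\infty)$ for each $|s|\geq s_0$. So $\limsup\|\chi_1\Phi_T\chi_1\|\leq Cs_0\sup|\hat\rho_T|\leq C/T$.
\end{proof}

\subsection{Singular Value Estimates for $F$ and $\cK$}

\begin{prop}\label{FK}
Let $V$ be short range. For large $\lambda$, $F$ and $\cK$ are compact and $\nn(\frac12,\cK)\leq Ch^{-n}$. Along a regular sequence, $\cP^*$ and $F$ are tight and $\cK$ is negligible. If $V=O(x^m)$ near $\partial M$, $m>0$, then for all large $\lambda$,
\begin{equation}\label{tail}
\nn(t,F)\leq Ch^{-n}t^{-2n/m},\qquad0<t\leq1.
\end{equation}
\end{prop}

\begin{proof}
Let $\Gamma=\Phi G:L^2\to\cB$. For $k\geq k_0$, the Cauchy--Schwarz inequality and \eqref{band} give
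\begin{equation}\label{Gamma}
\|\Phi\one_{r\geq k}G\|^2\leq C\sum_{j\geq k}\|V\|_{L^\infty(A_j)},\qquad\nn(t,\Phi\one_{M_k}G)\leq C(1+k)t^{-2}h^{-n}\|V\|_{L^1(M_k)}.
\end{equation}
The second operator factors through a Hilbert--Schmidt map into $L^2(M_{k+C})$. So $\Gamma$ is compact, and the same bounds hold for the adjoints $\cB^*\to L^2$. By \eqref{repr} and the spectral theorem,
\[
F^*=\cP^*\Gamma,\qquad\cK=\Gamma^*R_0\Gamma+GSG,\qquad S=s(\sqrt\Delta),\quad s(\sigma)=\frac{1-\phi_0(\sigma)^2}{\sigma^2-h^{-2}}.
\]
These formulas also give the meaning of $F$ and $\cK$ when $G$ is unbounded.

We have $|s(\sigma)|\leq Ch\lan\sigma-h^{-1}\ran^{-1}$ for $\sigma\leq2/h$, and $|s(\sigma)|\leq C(1+\sigma^2)^{-1}$ for $\sigma>2/h$. By \eqref{SR}, $G|S|^{1/2}$ is compact, and its part with $\sigma>2/h$ tends to zero in norm. The part with $\sigma\leq2/h$ has norm $O(h^{1/2})$ over $\{r\geq k_0\}$. Over $M_{k_0}$ its squared Hilbert--Schmidt norm is $O(h^{1-n}|\log h|)$, by \eqref{band}. So $GSG$ is compact, and it is negligible along every sequence. By \eqref{fan}, \eqref{res1} and \eqref{Gamma}, $\nn(t,\Gamma^*R_0\Gamma)\leq d_T+O(h^{1-n})$ for fixed $t$ and $T$. Together with \eqref{dT} and \eqref{res1}, this proves all the claims except \eqref{tail}.

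Fix an integer $\nu>(m+2)/n$. By \eqref{repr}, $F^*=\cP^*\Phi^\nu G$. By finite speed of propagation, $\Phi^\nu\one_{A_k}G=(\Phi\one_{\tilde A_k})^{\nu-1}\Phi\one_{A_k}G$, where $\tilde A_k=\{|r-k|\leq C\}$, and its range consists of functions supported in $\tilde A_k$. By \eqref{band},
\[
\|\Phi\one_{\tilde A_k}\|_2^2\leq Ch^{-n}e^{nk},\qquad\|\Phi\one_{A_k}G\|_2^2\leq Ch^{-n}e^{(n-m)k}.
\]
So \eqref{fan} gives $\nn(t,\Phi^\nu\one_{A_k}G)\leq Ch^{-n}e^{nk}(te^{mk/2})^{-2/\nu}$, as a map into $\cB$. Given $j\geq k_0$, we apply this for $k<j$ with $t=e^{-mj/2}e^{k-j}$, and we use $\|\Phi^\nu\one_{r\geq j}G\|\leq Ce^{-mj/2}$. With \eqref{res1} for $T=0$, we find that
\[
\nn(Ce^{-mj/2},F)\leq d_0+Ch^{-n}\sum_{k<j}e^{nk}e^{(m+2)(j-k)/\nu}\leq Ch^{-n}e^{nj}.
\]
This proves \eqref{tail}.
\end{proof}

\section{The Distribution of the Operator $\cU_V$ for $V\in C_0^\infty(M)$}\label{BORN}

In this section we fix a regular sequence and a real valued $V\in C_0^\infty(M)$. Let $\chi\in C_0^\infty(M;[0,1])$ be equal to one near $\supp V\cup\overline{M_{r_0}}$. Choose $q_j\in C_0^\infty(T^*M\setminus0;[0,1])$, supported over $\supp\chi$ and in the open cone generated by $\Omega$, such that $q_j\to\chi\one_\Omega$ pointwise on $S^*M$. Let $Q_j\in\Psi^c$ be quantizations of $q_j$, with kernels supported in a fixed compact set. We first show that the trapped set may be discarded.

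\begin{lemma}\label{discard}
For every $t>0$, $N(t,(\chi-Q_j)\cP)\to0$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Let $E_j=\chi-Q_j$. By \eqref{repr}, there is $\tilde\chi\in C_0^\infty(M)$, depending on $T$, such that
\[
E_j\cP=(E_j\Phi_T)(\chi\cP)+\bigl(E_j\Phi_T(1-\chi)\bigr)(\tilde\chi\cP).
\]
The families $\chi\cP$ and $\tilde\chi\cP$ are tight. Since $\limsup\|E_j\|\leq2$, we have $N(s,E_j\Phi_T)\leq Cs^{-2}\limsup\kappa_T$, uniformly in $j$. So we can choose $T$ for which $N(t/2,\cdot)$ of the first term is as small as we wish, for all $j$.

With $T$ fixed, it remains to show that $\limsup h^n\|E_j\Phi_T(1-\chi)\|_2^2\to0$ as $j\to\infty$. Choose $B\in\Psi^c$ with symbol $b=1$ on $K$, and with microsupport so close to $K$ that it stays over the interior of $\{\chi=1\}$ for times $|s|\leq(1+T)t_0$. By Egorov's theorem, $\|B\Phi_T(1-\chi)\|_2=o(h^{-n/2})$. By \eqref{weyl0},
\[
\limsup h^n\|E_j(I-B)\Phi_T\|_2^2\leq C\int_{S^*M}|\chi-q_j|^2|1-b|^2dL.
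\]
The integrand tends to zero on $\Omega\cup K$, so the integral tends to zero by \eqref{null}.
\end{proof}

\begin{lemma}\label{szego}
Let $Z=Q_j\cP$, with $j$ fixed. Then $Z^*VZ$ is distributed like $Xa$, the integral of $a=q_j^2V$ along the orbits in $\cG$.
\end{lemma}

\begin{proof}
Write $Q=Q_j$. There is $s_0$ such that $\varphi_s(\supp q_j)\cap\supp q_j=\emptyset$ for $|s|\geq s_0$, and then $Qe^{isD}Q^*=O(h^\infty)$ for each such $s$. Let $\vartheta\in C_0^\infty(\R)$ be real, even and equal to one on $[-s_0,s_0]$. Set
\[
Y=ZZ^*=4\lambda\,Q(\im R_0)Q^*,\qquad\tilde Y=\int\vartheta(s)\,Qe^{isD}Q^*ds.
\]
Then $\|\tilde Y\|\leq C_1$ for some $C_1$, and $\|\tilde Y\|_1\leq Ch^{-n}$ by \eqref{band}.

We claim that $Y-\tilde Y$ is negligible. For $\eta=2\eps/h$, let
\[
Y_\eps=4\lambda\,Q(\im R_\eta)Q^*=\lambda h\int e^{-\eps|s|}Qe^{isD}Q^*ds.
\]
By dominated convergence, $\limsup\|Y_\eps-\tilde Y\|\leq C\eps$. By \eqref{res2}, $\nn(C_T\eps,Y-Y_\eps)\leq4d_T$. Letting $\eps\to0$ we get $N(t,Y-\tilde Y)\leq C\limsup\kappa_T$ for all $t>0$ and all $T$, which proves the claim.

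Let $Z_1=\one_{[0,C_1+1]}(Y)Z$ and $Y_1=Z_1Z_1^*$. By the claim, $Z-Z_1$ and $Y-Y_1$ have rank $o(h^{-n})$. By \eqref{tail}, applied with $m=2n$ and a cutoff function in place of $G$, we have $\|Y_1\|_1\leq Ch^{-n}$. So $E=Y_1-\tilde Y$ is negligible, uniformly bounded, and $O(h^{-n})$ in trace norm. Since $\|E\|_2^2\leq t\|E\|_1+\|E\|^2\nn(t,E)$ for all $t>0$, it follows that $\|E\|_2^2=o(h^{-n})$. Therefore, for $k\geq2$,
\[
\Tr(Z_1^*VZ_1)^k=\Tr(VY_1)^k=\Tr(V\tilde Y)^k+o(h^{-n}).
\]

Let $A=Q^*VQ$. Then $\Tr(V\tilde Y)^k=\int\Tr(B(s)e^{isD})ds$, where
\[
B(s)=\int\vartheta(s_1)\vartheta(s_2-s_1)\cdots\vartheta(s-s_{k-1})\,A\,A(s_1)\cdots A(s_{k-1})\,ds_1\cdots ds_{k-1}.
\]
There are no periodic points in $\supp q_j$, so \eqref{trace} applies. When $s=0$, all the factors $\vartheta$ equal one wherever $a\prod_ia\circ\varphi_{s_i}\neq0$. Hence
\[
(2\pi h)^n\Tr(Z_1^*VZ_1)^k\longrightarrow\int_\Omega a\,(Xa)^{k-1}dL=\int_\cG(Xa)^kd\gamma,\qquad k\geq2.
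\]
The operators $Z_1^*VZ_1$ are uniformly bounded and $Xa$ is bounded. By the Weierstrass theorem, $Z_1^*VZ_1$ is distributed like $Xa$, and therefore so is $Z^*VZ$.
\end{proof}

\begin{prop}\label{smooth}
Along a regular sequence, $\cU_V$ is distributed like $XV$ for every real valued $V\in C_0^\infty(M)$.
\end{prop}

\begin{proof}
We have $\cU_V=(\chi\cP)^*V\chi\cP$. The families $\chi\cP$ and $Q_j\cP$ are tight, uniformly in $j$, so Lemma \ref{discard} gives $N(t,\cU_V-(Q_j\cP)^*VQ_j\cP)\to0$. Also, $X(q_j^2V)\to XV$ in $L^1(\cG)$ by dominated convergence. We conclude by Lemmas \ref{szego} and \ref{stable}.
\end{proof}

\section{The Proof of Theorem \ref{main}}\label{PROOF}

Let $V$ be short range and fix a regular sequence. For large $j$, choose real valued $V_j\in C_0^\infty(M_j)$ with $\|V-V_j\|_{L^1(M_j)}\leq j^{-2}$. By \eqref{Gamma} with $k=j$, we have $N(t,\Phi|V-V_j|^{1/2})\to0$ for every $t>0$. Since $\cP^*$ is tight and $\cU_V-\cU_{V_j}=\cU_{V-V_j}$, it follows that $N(t,\cU_V-\cU_{V_j})\to0$. By \eqref{Xbound}, $XV_j\to XV$ in measure. So Proposition \ref{smooth} and Lemma \ref{stable} show that $\cU_V$ is distributed like $XV$.

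By Proposition \ref{FK} and \eqref{Qbound}, the term $F^*J\cK\cQ F$ in \eqref{born} is negligible. Hence $\lambda\im\cT_V$, whose eigenvalues are $\lambda\sin\delta_j$, is distributed like $-\frac12XV$. Moreover $\lambda(\cT_V-I)$ is tight, so for each $\eps>0$ only $o(h^{-n})$ phase shifts satisfy $|\delta_j|>\eps$. For the others, $\sin\delta_j=(1+O(\eps^2))\delta_j$. Thus the numbers $\lambda\delta_j$ have the same limiting distribution. This proves \eqref{limit} along regular sequences, for bounded continuous $f$ which vanish near zero. Item (1) now follows from Lemma \ref{regular}.

To construct $\cE$, let $f_1,f_2,\dots$ be the bounded continuous piecewise linear functions which vanish near zero and whose graphs have finitely many vertices, all rational. Convergence for all $f_i$ implies convergence of the distribution functions, and hence convergence for all bounded continuous $f$ which vanish near zero. By Lemma \ref{regular}, there are integers $\Lambda_j\uparrow\infty$ such that
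\[
\Bigl|\lan\mu_\lambda,f_i\ran-\int_\cG f_i(-\tfrac12XV)\,d\gamma\Bigr|\leq\frac1j\qquad\text{for }i\leq j,\ \lambda\geq\Lambda_j,\ \lambda\notin\cE_j.
\]
The set $\cE=\bigcup_j\bigl(\cE_j\cap[\Lambda_j,\Lambda_{j+1})\bigr)$ has the required properties.

If $V=O(x^m)$ near $\partial M$, then \eqref{born}, \eqref{Qbound} and Proposition \ref{FK} give, for all large $\lambda$,
\[
\nn\bigl(t,\lambda(\cT_V-I)\bigr)\leq2\nn(\sqrt t,F)+\nn(\tfrac12,\cK)\leq Ch^{-n}t^{-n/m},\qquad0<t\leq1.
\]
Since $|\delta_j|\leq\frac\pi2|e^{i\delta_j}-1|$, we have $\mu_\lambda(\R\setminus[-t,t])\leq Ct^{-n/m}$, and the limit measure inherits this bound. So, for $p>n/m$, the integrals of $|t|^p$ over $[-\eps,\eps]$ with respect to all these measures are $O(\eps^{p-n/m})$. This proves item (2).

If $g$ is non-trapping and $V$ is bounded, then $G:L^2\to\cB$ is bounded, and Proposition \ref{res} gives $\|F\|\leq C$ and $\|\cK\|\leq Ch$. So $|\lambda\delta_j|\leq C$ for all $j$ and all large $\lambda$. All the measures are then supported in a fixed interval, which proves item (3). \qed

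\section{The Proof of Theorem \ref{counter}}

The surface contains a band of the round sphere. This band carries a number of order $l$ of resonant modes, with energies exponentially close to $l(l+1)$. We couple them to escaping modes by a very small oscillating potential, placed in their classically forbidden region. Each new potential is placed closer to the equator than the previous ones, so that it has a much larger effect on these modes.

\subsection{The Surface and Its Resolvent}

Let $M=\R_r\times\mathbb S^1_\theta$ and $g=dr^2+\varpi(r)^2d\theta^2$, with $\varpi$ smooth, positive and even. In this section $r$ is a signed coordinate. We fix $0<r_1<r_2<r_3<r_4<\frac\pi2$, with $\cos r_1=0.599$ and $\cos r_3=0.598$, and require that
\[
\varpi=\cos r\ \text{ on }[0,r_3],\qquad0.597<\varpi\leq0.598\ \text{ on }[r_3,r_4],\qquad\varpi=c_0e^r\ \text{ on }[r_4,\infty).
\]
All potentials will be supported in $\{r_1\leq r\leq r_2\}$. A geodesic which comes from infinity to this set has Clairaut constant at most $0.598<\cos r_2$ in absolute value, so it crosses the set once, with $|\dot r|\geq c$. Hence
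\begin{equation}\label{clairaut}
|XV|\leq C\|V\|_{L^\infty}.
\end{equation}

Let $l$ be a large integer and let $\lambda^2+\frac14=l(l+1)$. We identify $(2\pi\varpi)^{-1/2}\sum u_k(r)e^{ik\theta}$ with $(u_k)\in\bigoplus L^2(\R)$. On the $k$th mode, $\Delta-l(l+1)$ becomes
\[
-\partial_r^2+U_k,\qquad U_k=\frac{k^2}{\varpi^2}+\frac{(\sqrt\varpi)''}{\sqrt\varpi}-l(l+1).
\]
Let $v_+$ be a nonzero solution of $v''=U_kv$ which is outgoing at $+\infty$, let $v_-(r)=v_+(-r)$, and let $\alpha_\pm=v_\pm'/v_\pm$. The kernel of $R_0$ on this mode is
\[
\frac{v_-(\min(r,r'))\,v_+(\max(r,r'))}{v_-'v_+-v_-v_+'}.
\]
We call $k$ \emph{low} if $|k|\leq0.596\,l$, \emph{intermediate} if $0.596\,l<|k|<0.6\,l$, \emph{resonant} if $0.6\,l\leq|k|\leq l$, and \emph{high} if $|k|>l$.

Fix $\varrho\in(r_1,r_2)$ and let $\Sigma=\{\varrho\leq r\leq r_2\}$. For resonant $k$, let $e_k=v_+/v_+(\varrho)$. Let $\iota$ map a vector $(c_k)$, indexed by the resonant modes, to $(c_ke_k)\in L^2(\Sigma)$. Let $\iota^t\psi=(\int_\varrho^{r_2}e_k\psi_k\,dr)$ be its transpose.

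\begin{lemma}\label{modes}
The following statements hold for large $l$, with constants independent of $\varrho$.
\begin{enumerate}
\item For low $k$, $\cP$ maps the two-dimensional space of boundary data $a$ in the $k$th mode onto the solutions $v$ of $v''=U_kv$, and $|v|+l^{-1}|v'|\leq C\|a\|$. For a suitable $a\neq0$ we also have $|v|\geq c\|a\|$ everywhere.
\item For resonant $k$, we have $|e_k|\leq Ce^{-cl(r-\varrho)}$ and $|e_k'|\leq Cl$ on $[\varrho,r_2]$, and $\im e_k=O(e^{-cl})$ on $[\varrho,\varrho+l^{-1}]$.
\item For resonant and high $k$, $\im\alpha_+(r_2)$ and $\im\alpha_-(\varrho)$ are $O(e^{-c|k|})$.
\item On $L^2(\Sigma)$ we have $R_0=R'+\iota\sigma^{-1}\iota^t+R''$. Here $\|R'\|\leq C/l$, $\sigma$ is an invertible diagonal matrix with $\|\sigma\|\leq Ce^{-cl}$, and the rank of $R''$ is at most three times the number of intermediate modes.
\end{enumerate}
\end{lemma}

\begin{proof}
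For low $k$ we have $U_k=-l^2p^2$, with $p\asymp1$ and $p',p''$ bounded in $L^1\cap L^\infty(\R)$. The Liouville--Green approximation \cite[Chapter 6]{Olv} gives, after normalization and uniformly on $\R$,
\[
v_\pm=p^{-1/2}e^{\pm il\int_0^rp}\bigl(1+O(l^{-1})\bigr),\qquad\alpha_\pm=\pm ilp+O(1).
\]
This proves (1), and shows that the kernel of $R_0$ is $O(1/l)$ on these modes.

For intermediate $k$ we compare $R_0$ with the reduced resolvent of the round sphere at the eigenvalue $l(l+1)$, which has norm $O(1/l)$. Apply both to a function in the $k$th mode which is orthogonal to the spherical harmonic of degree $l$. The results differ on $\Sigma$ by a solution of $v''=U_kv$. So the two operators differ by rank at most three on this mode.

Now let $|k|\geq0.6\,l$, so that $U_k\asymp k^2$ on $[r_1,r_4]$. For $r\geq r_4$, $v_+$ is a multiple of the Bessel function $I_{-i\lambda}(|k|e^{-r}/c_0)$. The product formula
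\[
|I_{-i\lambda}(z)|^2=\sum_{j\geq0}\frac{(2j)!\,(z/2)^{2j}}{j!^2\,|\Gamma(j+1+i\lambda)|^2},\qquad z>0,
\]
shows that $(|v_+|^2)'<0$ at $r_4$. Since $(|v|^2)''\geq2U_k|v|^2$ for every solution, $\re\alpha_+<0$ on any interval ending at $r_4$ on which $U_k\geq0$. Comparison with $\cosh(c|k|(r_3-r))$ then gives
\begin{equation}\label{decay}
|v_+(r')|\leq Ce^{-c|k|(r'-r)}|v_+(r)|,\qquad r_1\leq r\leq r'\leq r_3.
\end{equation}
On subintervals of length $1/|k|$, the equation gives $\sup|v_+'|\leq C|k|\sup|v_+|$. Evaluating the constant $\im(\bar v_+v_+')$ at $r_3$, we find that $\im\alpha_+=O(e^{-c|k|})$ on $[r_1,r_2]$. This proves the first half of (3). It also proves (2), since $\im e_k$ is the solution with Cauchy data $(0,\im\alpha_+(\varrho))$ at $\varrho$.

For high $k$ we have $U_k\geq l/2$ on $[-r_4,r_4]$. So $|v_+|$ decreases there, and $|\im\alpha_-(\varrho)|=|\im\alpha_+(-\varrho)|\leq|\im\alpha_+(r_2)|$. If $v=R_0\psi$, integration by parts on $[-r_4,r_4]$ gives $\re\int\psi\bar v\geq\frac l2\int|v|^2$, because $\re\alpha_+(r_4)<0$. So $R_0$ has norm at most $2/l$ on these modes.

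Finally, let $k$ be resonant. On $[-r_3,r_3]$,
\[
U_k=\frac{k^2-\frac14}{\cos^2r}-\Bigl(l+\frac12\Bigr)^2.
\]
The solution $y=(\cos r)^{1/2}P_l^{|k|}(\sin r)$ is real, and it is even or odd. Let $\tilde y$ be the solution of the opposite parity with $y\tilde y'-y'\tilde y=1$, and let $r_*\in(0,r_1)$ be the zero of $U_k$. The function $y^2$ is convex on $[r_*,\frac\pi2)$ and tends to zero at $\frac\pi2$. So it decreases there, and $y$ also satisfies \eqref{decay}. Evaluating the Wronskian of $y$ and $v_+$ at $r_3$, we obtain
\[
\epsilon_k:=(\alpha_+-y'/y)(\varrho)=O(e^{-cl}).
\]

For a real solution $v$ on $[0,r_*]$, the quantity $v'^2+(1-U_k)v^2$ has logarithmic derivative at most one, since $U_k\leq0\leq U_k'$. Applying this to the solutions with Cauchy data $(1,0)$ and $(0,1)$ at zero, whose product is $\pm y\tilde y$, we get $|y\tilde y|(r_*)\leq Cl$. Since $(\tilde y/y)'=y^{-2}$ and $y^2$ decreases after $r_*$, we also have $|y\tilde y|(\varrho)\leq Cl$.

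Up to a sign, $v_\pm=c_1y\pm c_2\tilde y$, and so $\alpha_\pm-y'/y=\pm c_2/(yv_\pm)$. At $\varrho$ we thus have $v_-/v_+=1-2\epsilon_ky\tilde y=1+o(1)$ and $\alpha_--y'/y=-\epsilon_kv_+/v_-$. This completes the proof of (3), and shows that
\[
\sigma_k:=\alpha_-(\varrho)-\alpha_+(\varrho)=O(e^{-cl}).
\]
Moreover $\sigma_k\neq0$, because $\pm\im\alpha_\pm>0$. On $[\varrho,r_2]$, the kernel of $R_0$ is $\sigma_k^{-1}e_k(r)e_k(r')$ plus the Green function for the conditions $v(\varrho)=0$ and $v'(r_2)=\alpha_+(r_2)v(r_2)$. The latter has norm $O(l^{-2})$, by the integration by parts used for high modes. This proves (4).
\end{proof}

\subsection{The Construction of the Potential}

If $V$ is real, smooth and supported in $\Sigma$, then $I+R_0V$ is invertible on $L^2(\Sigma)$. Indeed, if $u=-R_0Vu$, then $\cP^*Vu=0$ by \eqref{stone}. So every mode of $u$ vanishes for $r>r_2$, and $u=0$ by unique continuation. The same argument applies with $r_1$ in place of $\varrho$. By \eqref{LS}, for fixed $\lambda$, $\cT_V$ is therefore norm continuous at such $V$ with respect to $L^\infty(\{r_1\leq r\leq r_2\})$.

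\begin{lemma}\label{step}
There are $\eta_0>0$ and $0<t_1<t_2$ with the following property. Let $\varrho\in(r_1,r_2)$, and let $V_0\in C_0^\infty(\{\varrho<r<r_2\})$ be real, with $\|V_0\|_{L^\infty}<\eta_0$. Then there are real $W_l\in C_0^\infty(\{\varrho<r<r_2\})$, tending to zero in $C^\infty(M)$, such that for large $l$ at least $l/4$ eigenvalues of $\lambda(\cT_{V_0+W_l}-I)$ have modulus in $[t_1,t_2]$.
\end{lemma}

\begin{proof}
Let $w\geq0$ be smooth, supported in $(0,c_3)$, with $\int w=1$. Set
\[
W_l=w(l(r-\varrho))\Bigl(\eps\cos l\theta+\frac{\beta\eps^2}l\Bigr),\qquad\eps=e^{-\sqrt l},\qquad V=V_0+W_l.
\]
We will choose first $c_3$ small, then $\beta$ large and then $\eta_0$ small, all independently of $\varrho$ and $V_0$. Clearly $W_l\to0$ in $C^\infty$. By Lemma \ref{modes}(2), $\|\iota\|\leq Cl^{-1/2}$ and $V_0\iota$ is exponentially small in $l$. So, for large $l$,
\begin{equation}\label{Vi}
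\|V\iota\|+\|\iota^tV\|\leq C\eps l^{-1/2},\qquad\text{with $C$ independent of $\beta$, $\varrho$ and $V_0$}.
\end{equation}

Let $\tau=V(I+R'V)^{-1}$. Multiplication by $\cos l\theta$ does not connect two resonant modes. So $\iota^tW_l\iota$ is diagonal, and if $c_3$ is small its entries are $\beta\eps^2l^{-2}(1+\vartheta_k)$, with $|\vartheta_k|\leq\frac18$. By \eqref{Vi}, $\|\iota^t(\tau-V)\iota\|\leq C\eps^2l^{-2}$. The matrices $\sigma$ and $\iota^tV_0\iota$ are exponentially small. Thus, for a fixed large $\beta$,
\begin{equation}\label{eff}
\sigma+\iota^t\tau\iota=\beta\eps^2l^{-2}(I+\Theta),\qquad\|\Theta\|\leq\tfrac14.
\end{equation}

Let $\cP_1$ be the restriction of $\one_\Sigma\cP$ to the low modes, and let $Z=l\,\iota^tw(l(r-\varrho))\cos(l\theta)\cP_1$. By Lemma \ref{modes}(1), (2) and \eqref{Vi}, we have $\|Z\|\leq C$ and
\begin{equation}\label{coup}
\iota^t\tau\cP_1=\eps l^{-1}\bigl(Z+o(1)\bigr),\qquad\cP_1^*\tau\iota=\eps l^{-1}\bigl(Z^*+o(1)\bigr).
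\end{equation}
If $-0.4\,l\leq k\leq-1$, then $Z$ maps the $k$th mode into the resonant mode $k+l$. In each of these modes choose the data given by the last statement of Lemma \ref{modes}(1), and let $\mathcal Y_0$ be their span. If $c_3$ is small, then $\|Za\|\geq c\|a\|$ on $\mathcal Y_0$.

Let $u$ be as in \eqref{LS}. Let $\mathcal Y$ consist of those $a\in\mathcal Y_0$ for which $R''Vu=0$ and the intermediate modes of $\cP^*Vu$ vanish. There are at most $0.008\,l+2$ intermediate modes, and each imposes at most five conditions. So $\dim\mathcal Y\geq l/4$.

For $a\in\mathcal Y$, let $z=\sigma^{-1}\iota^tVu$. Then $u=\cP_1a-R'Vu-\iota z$ on $\Sigma$, and hence
\[
Vu=\tau(\cP_1a-\iota z),\qquad(\sigma+\iota^t\tau\iota)z=\iota^t\tau\cP_1a.
\]
By \eqref{eff} and \eqref{coup}, $\|u\|_{L^2(\Sigma)}\leq Cl\eps^{-1}\|a\|$, and the low part of $2i\lambda(\cT_V-I)a$ is
\begin{equation}\label{low}
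\cP_1^*Vu=\bigl(\cP_1^*\tau\cP_1-\beta^{-1}Z^*(I+\Theta)^{-1}Z+o(1)\bigr)a.
\end{equation}
For resonant or high $k$ we have $u_k=-R_0(Vu)_k$, so \eqref{stone} and Green's formula give
\[
\|(\cP^*Vu)_k\|^2=4\lambda\bigl(\im\alpha_+(r_2)\,|u_k(r_2)|^2-\im\alpha_-(\varrho)\,|u_k(\varrho)|^2\bigr).
\]
By the equation, $|u_k|\leq C|k|\,\|u\|_{L^2(\Sigma)}$ on $[\varrho,r_2]$ for large $l$. So Lemma \ref{modes}(3) shows that these modes together contribute $O(e^{-cl})\|a\|$ to $\cP^*Vu$.

In \eqref{low} we have $\|\cP_1^*\tau\cP_1\|\leq C\eta_0$ and $\re\,(I+\Theta)^{-1}\geq\frac23$. So, if $\eta_0$ is small, the normal operator $A=\lambda(\cT_V-I)$ satisfies
\[
|\lan Aa,a\ran|\geq c_4\|a\|^2,\qquad\|Aa\|\leq c_5\|a\|,\qquad a\in\mathcal Y,
\]
with $c_4,c_5>0$ independent of $\varrho$ and $V_0$. Let $t_1=c_4/4$ and $t_2=4c_5^2/c_4$. Suppose that $a\in\mathcal Y$ is orthogonal to all eigenvectors of $A$ whose eigenvalues have modulus in $[t_1,t_2]$. Then
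\[
|\lan Aa,a\ran|\leq t_1\|a\|^2+t_2^{-1}\|Aa\|^2\leq\tfrac12c_4\|a\|^2,
\]
and so $a=0$. Hence there are at least $\dim\mathcal Y$ such eigenvalues.
\end{proof}

We can now prove Theorem \ref{counter}. By \eqref{clairaut}, we may decrease $\eta_0$ so that $\|V\|_{L^\infty}\leq\eta_0$ implies $|XV|\leq t_1/2$. Let $\varrho_j\in(r_1,r_2)$ be strictly decreasing. Starting from $V_0=0$, we apply Lemma \ref{step} to $V_{j-1}$ and $\varrho_j$, and set $V_j=V_{j-1}+W_{l_j}$.

At the energy $l_j(l_j+1)$, consider the condition that at least $l_j/4$ eigenvalues of $\lambda(\cT_V-I)$ have modulus in $(t_1/2,2t_2)$. By continuity, it holds on a closed ball of positive radius around $V_j$ in $L^\infty(\{r_1\leq r\leq r_2\})$. We choose $l_j>l_{j-1}$ so large that $\|W_{l_j}\|_{C^j}\leq2^{-j}$, $\|V_j\|_{L^\infty}<\eta_0$, and $V_j$ lies in the interior of all the previous balls. Then $V_j$ converges to some $V\in C_0^\infty(M)$ which lies in all the balls.

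Let $f\in C_0^\infty(\R)$ be nonnegative, vanish for $|t|\leq t_1/4$, and equal one for $t_1/2\leq|t|\leq4t_2$. Then $f(-\frac12XV)\equiv0$. On the other hand, $|e^{i\delta}-1|\leq|\delta|\leq\frac\pi2|e^{i\delta}-1|$, so at the energies $l_j(l_j+1)$ we have $\lan\mu_\lambda,f\ran\geq\frac{2\pi}\lambda\cdot\frac{l_j}4$, which tends to $\frac\pi2>1$. \qed

\section{The Proof of Corollary \ref{inverse}}

A monotone short range potential tends to zero, and so it has constant sign. Write it as $v(\sigma)$, where $\sigma$ is the square of the hyperbolic cosine of the distance to the origin. Let $s$ be the minimum of $\sigma$ on a geodesic. Along the geodesic $\sigma=s\cosh^2t$, so
\[
XV=\int_\R v(s\cosh^2t)\,dt=\int_s^\infty\frac{v(\sigma)\,d\sigma}{\sqrt{\sigma(\sigma-s)}}.
\]
This is a monotone function of $s$ which tends to zero. The geodesics with $s\leq s'$ have measure $c_n(s'-1)^{n/2}$, so $XV$ is determined almost everywhere by its distribution on $\R\setminus0$. By Theorem \ref{main}, this distribution is determined by the limits of $\lan\mu_\lambda,f\ran$. Finally, for $b>1$, Tonelli's theorem gives
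\[
\int_b^\infty\frac{XV(s)\,ds}{s\sqrt{s-b}}=\frac\pi{\sqrt b}\int_b^\infty v(\sigma)\frac{d\sigma}\sigma.
\]
The right side is finite by \eqref{SR}, and it determines $v$ almost everywhere. \qed

\end{document}
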